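# Complete Bézier parametrizations for the parton distributions in a pion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the uncertainty of Parton Distribution Functions (PDFs) a Bézier parametrization of given order can capture when the data are linear in the PDFs. For the charged pion, we prove under a mild condition that the polynomial forms of the Fantômas analysis underestimate the upper limit on the gluon momentum at every order, for all carrier exponents and control points. Exponentiating the Bézier curve removes this defect. At order $N$, the new form reproduces the momentum fractions of any nonnegative PDF at a cost in $\chi^2$ of $O(N^{-3})$, with an explicit constant. This rate is optimal, and for $n$ data points the cost is zero once $N\ge 2n+6$. We also derive a parametrization-independent test for a vanishing gluon. All results are analytic, and no refit is reported.

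**A Complete Framework for PDF Analyses:**

We present a Bézier parametrization that reaches, at a known finite order, the limits allowed by all nonnegative PDFs.

Our starting point is the Fantômas study [1], which sampled about 100 forms of order at most three and combined five of them. It found a strong sea–gluon correlation, allowed a vanishing gluon, and disfavored a gluon momentum fraction above 40%. Nuclear uncertainties were added in Ref. [2].

The JAM collaboration [3] has since confirmed that the Fantômas selection of leading-neutron data admits a vanishing gluon ($\Delta\chi^2\approx2$). With a larger HERA sample, it finds $\Delta\chi^2\approx99$ against this solution. For the nucleon, CT25 draws on about 400 fits [4]. None of these analyses bounds what an untried functional form could do. The Stone–Weierstrass theorem gives no such bound either, because it leaves the order open.

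We use several established ideas. Bounds from positivity and duality are known in inverse problems [5] and spectral reconstruction [6]. Polynomial densities with a *fixed* weight have worst-case error of order $N^{-2}$ in unconstrained optimization [7]. Exponentials of polynomials appear in maximum-entropy methods and in early CTEQ fits [8]. To our knowledge, the new results here are the obstruction for *free* carriers (Theorem 1) and the completeness theorem with exact sum rules and optimal rate (Theorems 2 and 3).

**The Polynomial and Exponential Parametric Forms:**

At the initial scale $Q_0$, we describe the valence, sea and gluon by the measures
$$d\mu_V=V\,dx,\qquad d\mu_S=xS\,dx,\qquad d\mu_g=xg\,dx .$$
We compare two forms for each density:
$$\rho^{\rm pol}=w(x)\,P(y(x)),\qquad \rho^{\rm exp}=A\,w(x)\,e^{P(y(x))},\qquad w=x^\beta(1-x)^C. \tag{1}$$
Here $\beta,C>-1$, $A\ge0$, and $P$ is a polynomial of degree at most $N$. In the first form we require $P\ge0$.

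The *stretching function* $y$ is fixed. It is Hölder continuous on $[0,1]$, and analytic with $y'>0$ on $(0,1)$. This covers $y=x^\alpha$ and the choice in Ref. [1].

The polynomial form contains every nonnegative Fantômas parametrization with this $y$ and an integrable *carrier* $w$, wherever the control points are placed. It also contains the nonnegative one-shape JAM forms, with $y=\sqrt x$ and $N=2$. The exponential form replaces the Fantômas modulator $1+\mathcal B$ by $e^{\mathcal B}$.

**The Pion Fit:**

For a triple of functions $f=(f_V,f_S,f_g)$, write $\mu[f]=\sum_i\int f_i\,d\mu_i$. We call $\mu$ *admissible* if its components are nonnegative measures on $[0,1]$ that obey the sum rules
$$\mu[e]=2,\qquad \mu[p]=1,\qquad e=(1,0,0),\quad p=(x,1,1).$$
The admissible set is convex and weakly compact, and each component has mass at most 2. Point masses, or *atoms*, are included as limits of smooth PDFs.

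Drell–Yan, prompt-photon and leading-neutron cross sections contain one pion PDF each. For fixed target PDFs and pion flux, they are therefore linear in $\mu$ at every perturbative order. Absorbing a fixed covariance matrix into the data $D\in\mathbb R^n$, we have
$$T(\mu)=\mu[K],\qquad \chi^2(\mu)=|T(\mu)-D|^2 .$$
The kernels $K_i:[0,1]\to\mathbb R^n$ include the DGLAP evolution. We assume they are continuous, as is appropriate for bin-averaged cross sections and for moments. Scattering data also have a kinematic threshold $x_0>0$, with $K=0$ on $[0,x_0]$. We state where this is used.

Let $L_i$ be the arc length of the curve $x\mapsto K_i(x)$, and set
$$\Lambda^2=4L_V^2+\max(L_S,L_g)^2 .$$
This number depends on the kinematics, theory and errors, but not on the pion PDFs.

**The PDF Fits:**

An admissible PDF is *allowed* if $\chi^2\le\chi^2_{\max}$. We assume that some admissible fit $\mu^0$ has $\langle xV\rangle<1$ and
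$$\delta\chi^2\equiv\chi^2_{\max}-\chi^2(\mu^0)>0 .$$
The acceptance window of Ref. [1] corresponds to $\delta\chi^2\simeq30$.

Let $O=\mu[o]$ be an observable with continuous $o$. For example, $o=(0,0,1)$ gives $\langle xg\rangle$. We denote its maximum over all allowed PDFs by $O_+$. Its suprema over allowed PDFs of the two forms (1) are $O_+^{\rm pol}(N)$ and $O_+^{\rm exp}(N)$. Lower limits follow from $o\to-o$.

We first adapt the duality of Refs. [5,6] to the two sum rules. Call $(u,a,b)\in\mathbb R^n\times\mathbb R^2$ a *certificate* if all three components of
$$\varphi=u\cdot K-o+a\,e+b\,p$$
are nonnegative on $[0,1]$.

**Proposition 1.** *$O_+$ is the minimum of $u\cdot D+|u|\chi_{\max}+2a+b$ over all certificates. For a minimizing certificate, every allowed PDF satisfies*
$$O_+-O(\mu)\ge\mu[\varphi]. \tag{2}$$

*Proof.* The sum rules give the identity
$$u\cdot D+|u|\chi_{\max}+2a+b-O(\mu)=\mu[\varphi]+\big\{|u|\chi_{\max}-u\cdot(T(\mu)-D)\big\}. \tag{3}$$
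Both terms on the right are nonnegative for allowed $\mu$. It remains to make them vanish at a maximizer $\mu^*$.

Since $\delta\chi^2>0$, there is a Lagrange multiplier $\lambda\ge0$ such that $\mu^*$ maximizes $O-\lambda\chi^2$ on the admissible set, with $\lambda(\chi^2_{\max}-\chi^2(\mu^*))=0$. Put $u=2\lambda(T(\mu^*)-D)$. The braces then vanish, and $\mu^*$ minimizes the linear functional $\mu[u\cdot K-o]$ on the admissible set.

Let $v(s_1,s_2)$ be the minimum of this functional over nonnegative measures with $\mu[e]=s_1$ and $\mu[p]=s_2$. It is finite, convex and positively homogeneous on the positive quadrant. A subgradient $(-a,-b)$ at the interior point $(2,1)$ gives $v\ge-as_1-bs_2$, with equality at $(2,1)$. Testing the inequality on single atoms gives $\varphi\ge0$, and the equality gives $\mu^*[\varphi]=0$. ∎

Any allowed fit and any certificate thus bracket the true limit. From now on, $\varphi$ refers to a minimizing certificate.

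**The PDF Uncertainties:**

We compare the two forms with $O_+$ in three steps.

**1) Polynomial Modulators:** With free exponents, a carrier can shrink to an arbitrarily narrow peak, so results for a fixed weight do not apply. We show that this freedom is lost once a density must populate two separate regions. The first part of the argument is a restricted-range estimate in the spirit of Ref. [9].

**Lemma 1.** *Fix $m_0>0$ and closed intervals $I_1,I_2,J\subset(0,1)$ of positive length, with $I_1\cap I_2=\emptyset$. There is a constant $\kappa$, independent of $N\ge1$, $\beta$ and $C$, with the following property. If $\rho=\rho^{\rm pol}$ has total mass at most 2 and mass at least $m_0$ in each of $I_1,I_2$, then*
$$\int_J\rho\,dx\ge e^{-\kappa N},\qquad \max_J\rho\le\kappa N .$$

*Proof.* The constants $c,\kappa>0$ may change from line to line. For any fixed closed interval $J'\subset(0,1)$,
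$$\max_{[0,1]}P(y(x))\le e^{\kappa N}\int_{J'}P(y(x))\,dx. \tag{4}$$
To see this, expand $P$ in the Legendre polynomials of $y(J')$. Since $P\ge0$, each coefficient is at most $\kappa N$ times the integral. The Legendre polynomials grow at most exponentially with their degree on $y([0,1])$.

*The exponents are $O(N)$.* Put $\nu=\beta+C+2$ and $\xi=(\beta+1)/\nu$. Then
$$w=\frac{e^{\nu F}}{x(1-x)},\qquad F=\xi\ln x+(1-\xi)\ln(1-x),\qquad F'=\frac{\xi-x}{x(1-x)} .$$
Let $(z,z+4d)$ be the gap between the two intervals, with $I_1$ on the left. Suppose $\xi\ge z+2d$; the other case is symmetric. The function $F$ increases up to $\xi$, and $F'\ge4d$ on $[z,z+d]$. For $J'=[z+d,z+2d]$, this gives
$$\min_{J'}w\ge c\,e^{4d^2\nu}\max_{I_1}w .$$
Using (4),
$$m_0\le\max_{I_1}w\cdot\max P\le c^{-1}e^{\kappa N-4d^2\nu}\int_{J'}\rho\,dx\le2c^{-1}e^{\kappa N-4d^2\nu}.$$
Hence $\nu\le\kappa N$, and $|\ln w|\le\kappa N$ on $I_1$ and $J$. It follows that $\max P\ge m_0e^{-\kappa N}$. Applying (4) to $J$ proves the first claim.

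*The density is $O(N)$.* Fix $y_0\in y(J)$. In the variable $y$, the density is $e^{H}P$, where $H=\ln(w\,dx/dy)$. There is a $\delta>0$, independent of $y_0$, such that $H$ is analytic with $|H|\le\kappa N$ on the complex disc $|y-y_0|\le3\delta$.

Let $q$ be the Taylor polynomial of $e^H$ at $y_0$ of degree $\lceil2\kappa N\rceil$. On the real interval $|y-y_0|\le\delta$, Cauchy's estimate gives
$$|q-e^H|\le\tfrac12e^{\kappa N}3^{-2\kappa N}\le\tfrac12e^H .$$
On this interval, $R=qP$ therefore satisfies $0\le e^HP\le2R$ and $\int R\,dy\le3$.

Now $U(t)=R(y_0+\delta\cos t)\sin^2t$ is a nonnegative trigonometric polynomial of degree $N'=O(N)$. Its mean is at most $3/(\pi\delta)$, and the mean bounds every Fourier coefficient. Thus
$$R(y_0)=U(\pi/2)\le\frac{3(2N'+1)}{\pi\delta}.$$
Since $y'$ is bounded on $J$, the second claim follows. ∎

**Theorem 1.**

*(a) Let $O=\langle xg\rangle$ and $K=0$ on $[0,x_0]$. Suppose that in every maximizer, $V$ or $S$ has at least two support points in $(0,1)$. Then there is a $\kappa$ such that*
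$$O_+-O_+^{\rm pol}(N)\ge e^{-\kappa N}>0\qquad\text{for all }N\ge1 .$$

*(b) Let $O$ be any observable and $s>0$. Suppose that every maximizer has a flavor $i$ with two distinct support points $x_1,x_2\in(0,1)$, and that $\varphi_i(x)\ge c|x-x_1|^s$ near $x_1$ for some $c>0$. Then there is a $c'>0$ such that*
$$O_+-O_+^{\rm pol}(N)\ge c'N^{-s}\qquad\text{for all }N\ge1 .$$

*Proof.* If the claim fails, there are allowed polynomial forms $\mu^{(k)}$ of orders $N_k$ whose shortfall $O_+-O(\mu^{(k)})$ is below $e^{-kN_k}$ in case (a), or below $N_k^{-s}/k$ in case (b). A subsequence converges weakly to a maximizer. Take small disjoint intervals $I_1,I_2$ around the two support points. Eventually both carry mass at least some $m_0>0$, so Lemma 1 applies to that flavor.

(a) On $[0,x_0]$ we have $\varphi=(a+bx,\;b,\;b-1)$. Positivity forces $a\ge0$ and $b\ge1$, so both $\varphi_V$ and $\varphi_S$ are at least $x_0/2$ on $J=[x_0/2,x_0]$. By (2), the shortfall is at least $(x_0/2)e^{-\kappa N_k}$. This is a contradiction for large $k$.

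(b) Take $J=I_1$ and $\epsilon=m_0/(4\kappa N_k)$. At most $m_0/2$ of the mass in $I_1$ lies within $\epsilon$ of $x_1$. By (2), the shortfall is at least $c\,m_0\epsilon^s/2$, again a contradiction. ∎

The hypothesis of (a) can fail only if the data admit valence and sea distributions that are each at most a single spike inside $(0,1)$. In (b), a nondegenerate isolated zero of $\varphi_i$ gives $s=2$.

**2) Exponential Modulators:** The exponential form can resolve several peaks at a fixed order.

**Lemma 2.** *An admissible PDF with $\langle xV\rangle<1$ and at most $k$ atoms per flavor is a weak limit of admissible exponential forms of order $2k$, with any prescribed carriers.*

*Proof.* Consider one flavor, with masses $m_j>0$ at points $x_j$, and put $y_j=y(x_j)$. For large $\tau$, define
$$Q(y)=\prod_j(y-y_j)^2,\qquad U_j=\{x:|y(x)-y_j|\le\tau^{-1/3}\},\qquad Z_j=\int_{U_j}w\,e^{-\tau Q}dx .$$
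Let $\alpha$ be the Hölder exponent of $y$. Then $\tau Q$ is bounded on $|x-x_j|\le\tau^{-1/(2\alpha)}$, so $Z_j$ exceeds a fixed negative power of $\tau$. It is also bounded above. The polynomial $R_\tau$ of degree less than $k$ that interpolates $R_\tau(y_j)=\ln(m_j/Z_j)$ therefore has coefficients $O(\ln\tau)$.

On $U_j$, $R_\tau=R_\tau(y_j)+o(1)$. Outside these sets, $\tau Q\ge c\tau^{1/3}$. Hence
$$w\,e^{R_\tau-\tau Q}dx\ \to\ \sum_jm_j\delta_{x_j}.$$

For an absent flavor, take $A=0$. Finally, rescale $V$ to restore its sum rule, and rescale $S$ and $g$ jointly to restore the momentum. Both factors tend to 1, because $\langle xV\rangle<1$. ∎

Define
$$\Delta_N=\frac{\Lambda^2}{4\lfloor N/6\rfloor^3}\quad(6\le N<2n+6),\qquad \Delta_N=0\quad(N\ge2n+6). \tag{5}$$

**Theorem 2.** *Let $\mu$ be any admissible PDF with $\langle xV\rangle<1$, and let $N\ge6$. For any prescribed carriers, there is a sequence of admissible exponential forms of order $N$ such that $\langle xV\rangle$, $\langle xS\rangle$, $\langle xg\rangle$ and $O$ tend to their values for $\mu$, while*
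$$\lim\chi^2\le\chi^2(\mu)+\Delta_N .$$

*Proof.* By Carathéodory's theorem, each $\mu_i$ can be replaced by at most $n+3$ atoms without changing the integrals of $1$, $x$, $o_i$ and $K_i$. Lemma 2 then settles the case $N\ge2n+6$.

For smaller $N$, put $m=\lfloor N/6\rfloor$ and assume $\Lambda<\infty$. We thin out the atoms by stratified sampling, an idea from Ref. [10], arranged here to preserve the constraints exactly.

Consider a flavor with mass $M_i>0$ and $L_i>0$; if $L_i=0$, three atoms already suffice. Traverse its atoms from left to right. Let a parameter advance by mass$/M_i$ at each atom, and by arc length$/L_i$ between atoms. Its total advance is at most 2.

Cut this range into $m$ equal cells, splitting atoms where necessary. If cell $j$ has mass $M_{ij}$ and arc length $\ell_{ij}$, then
$$\frac{M_{ij}}{M_i}+\frac{\ell_{ij}}{L_i}\le\frac2m,\qquad\text{so}\qquad M_{ij}\ell_{ij}\le\frac{M_iL_i}{m^2}.$$

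Within one cell, consider all nonnegative weights on its atoms that preserve the integrals of $1$, $x$ and $o_i$. They form a bounded polytope whose vertices have at most three nonzero weights. The original weights are a convex combination of these vertices. Draw a vertex with those probabilities, independently for every cell and flavor.

Every outcome $\mu'$ is admissible and has at most $3m$ atoms per flavor. It has the same momentum fractions and the same $O$ as $\mu$. Moreover, $\mathbb E\,T(\mu')=T(\mu)$.

In each cell, $K_i$ stays within $\ell_{ij}/2$ of the midpoint of its arc. The cell's contribution to $T$ therefore has variance at most $(M_{ij}\ell_{ij}/2)^2$. By independence,
$$\mathbb E\,\chi^2(\mu')-\chi^2(\mu)\le\sum_{i,j}\frac{M_{ij}^2\ell_{ij}^2}{4}\le\sum_i\frac{M_i^2L_i^2}{4m^3}\le\frac{\Lambda^2}{4m^3}.$$
The last step uses $M_V=2$ and $M_S+M_g\le1$. Some outcome does at least as well as the mean. Apply Lemma 2 to it with $k=3m$. ∎

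**3) Combined Uncertainty:** We now turn Theorem 2 into a guarantee for the uncertainty band.

**Corollary.** *If $\Delta_N<\delta\chi^2$, then*
$$0\le O_+-O_+^{\rm exp}(N)\le\frac{\Delta_N}{\delta\chi^2}\,\big[O_+-O(\mu^0)\big]. \tag{6}$$
*In particular, $O_+^{\rm exp}(N)=O_+$ for $N\ge2n+6$. If some maximizer has at most $k$ atoms per flavor, equality already holds for $N\ge2k+6$.*

*Proof.* For $0<t\le1$, the mixture $(1-t)\mu^*+t\mu^0$ has $\langle xV\rangle<1$. By convexity, its $\chi^2$ is at most $\chi^2_{\max}-t\,\delta\chi^2$. Apply Theorem 2 with $t>\Delta_N/\delta\chi^2$, and let $t$ decrease to this value. This gives (6).

For the last statement, replace $\mu^0$ by at most three atoms per flavor with the same integrals of $1$, $x$ and $(T(\mu^*)-D)\cdot K_i$. The derivative of $\chi^2$ at $t=0$ is unchanged, so the mixture has $\chi^2<\chi^2_{\max}$ for small $t>0$. It has at most $k+3$ atoms per flavor. Apply Lemma 2 and let $t\to0$. ∎

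A single family of fixed order thus contains the entire parametrization uncertainty. For Gaussian errors, take $\chi^2_{\max}$ to be a quantile of the $\chi^2_n$ distribution. The true PDF is then allowed with that probability, so $[O_-,O_+]$ has at least that coverage, simultaneously for all observables [5].

**Observations:**

The rate in (5) is the best possible, and it has no counterpart for polynomial modulators.

**Theorem 3.** *Fix $\Lambda>0$. In each case below, there is a data set with this value of $\Lambda$ that some admissible PDF fits with $\chi^2=0$.*

*(a) For any $r\ge1$, the data can be chosen so that every PDF whose $xg$ consists of at most $r+1$ monotone pieces has $\chi^2\ge\Lambda^2/(10368\,r^3)$.*

*(b) For any $N\ge1$, the data can be chosen so that every admissible polynomial form of order $N$ has $\chi^2\ge\Lambda^2/1024$.*

*Proof.* Set $K_V=K_S=0$. Let the components of $K_g$ be congruent triangular peaks of height $h$ with disjoint interiors. In the exact solution, take $\langle xV\rangle=\langle xg\rangle=1/2$.

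(a) Use $n=6r$ adjacent peaks, so that $\Lambda=12rh$. Generate the data from gluon atoms of mass $1/(6r)$ at the centers of the odd peaks. The data then alternate between $D_1=\Lambda/(72r^2)$ and $0$.

Divide the peaks into $2r$ consecutive triples. The function $xg$ is monotone on at least $r$ of them, and there the three predictions are monotone as well. A monotone triple has squared distance at least $D_1^2/2$ from both $(D_1,0,D_1)$ and $(0,D_1,0)$. Hence $\chi^2\ge rD_1^2/2$.

(b) Use two peaks of width $\omega\le1/6$ centered at $1/3$ and $2/3$, so that $\Lambda=4h$. Generate the data $(h/4,h/4)$ from two atoms of mass $1/4$.

If $\chi^2<h^2/64$, the gluon has mass above $1/8$ under each peak. Apply Lemma 1 with fixed intervals of length $1/6$ containing the peaks. It bounds the mass under the first peak by $\kappa N\omega$. Choosing $\omega<1/(8\kappa N)$ gives a contradiction. ∎

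For $y=x$, both forms (1) have at most $N+1$ turning points, since their derivatives change sign only at zeros of a polynomial of degree at most $N+1$. Splines of fixed degree with $N$ free knots also have $O(N)$ turning points. By part (a), none of these families can beat $\Lambda^2/N^3$ in the worst case. The exponential form attains this rate. By part (b), the worst-case error of the polynomial form does not decrease with $N$ at all.

A solvable example shows the difference for one fixed data set. Let the data be the moments $\int x^kV\,dx$ for $k=2,\dots,5$, and let $O=\langle xg\rangle$. Take $a=0$ and $b=1$, and choose $u$ so that
$$\varphi=\Big(\tfrac{81}{4}\,x\,(x-\tfrac13)^2(x-\tfrac23)^2,\ 1,\ 0\Big).$$
Let $\mu^*$ have $\mu^*_V=\delta_0+\frac12(\delta_{1/3}+\delta_{2/3})$, no sea, and gluon momentum $1/2$. Set $D=T(\mu^*)-\chi_{\max}u/|u|$. Moving a little valence mass from $0$ to $1/3$, at the gluon's expense, lowers $\chi^2$, so $\delta\chi^2>0$.

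Equation (3) gives $O_+=1/2$. It also forces every maximizer to have $T=T(\mu^*)$ and valence support in $\{0,1/3,2/3\}$, hence the valence measure $\mu_V^*$. Polynomial forms therefore miss this limit by at least $c'/N^2$ at every order. Exponential forms of order 12 reach it.

**Gluon and Sea PDF Correlations:**

Let $\mathcal R(t)$ be the set of pairs $(\langle xS\rangle,\langle xg\rangle)$ of all admissible PDFs with $\chi^2\le t$. It is compact and convex, and Proposition 1 gives its supporting lines.

Suppose $\Delta_N<\delta\chi^2$. Mixing slightly with $\mu^0$ and applying Theorem 2 shows that the closure $\mathcal R_N^{\rm exp}$ of the region reached by allowed exponential forms obeys
$$\mathcal R(\chi^2_{\max}-\Delta_N)\subseteq\mathcal R_N^{\rm exp}\subseteq\mathcal R(\chi^2_{\max}).$$
This is a two-sided guarantee for the correlation region that Ref. [1] estimates with an ellipse.

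Theorem 2 also preserves a vanishing gluon. The best zero-gluon and free-gluon values of $\chi^2$ are thus each reproduced to within $\Delta_N$, and so is their difference, provided the minimizers have $\langle xV\rangle<1$.

An existing fit can also be tested directly. Let $\bar\mu$ be any admissible zero-gluon fit. Put
$$u=2(T(\bar\mu)-D),\qquad \psi=u\cdot K+ae+bp,$$
and choose $a,b$ so that $\psi_V,\psi_S\ge0$. Define $G=\bar\mu[\psi]$ and $\sigma=\min_x\psi_g(x)$.

**Proposition 2.** *Every admissible PDF satisfies*
$$\chi^2(\mu)\ge\chi^2(\bar\mu)-G+\sigma\,\langle xg\rangle. \tag{7}$$
*If $\bar\mu$ is the best of all zero-gluon PDFs and has $\langle xS\rangle>0$, one can arrange $G=0$. Then $\sigma$ is the slope at $\langle xg\rangle=0$ of the $\chi^2$ profile over all admissible PDFs. In particular, $\bar\mu$ is a global best fit if and only if $\sigma\ge0$.*

*Proof.* Expanding the square and using the sum rules gives
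$$\chi^2(\mu)=\chi^2(\bar\mu)-G+\mu[\psi]+|T(\mu)-T(\bar\mu)|^2 .$$
Since $\mu[\psi]\ge\sigma\langle xg\rangle$, this proves (7).

For optimal $\bar\mu$, the subgradient argument of Proposition 1, with the gluon omitted, supplies $a,b$ with $G=0$. Now add a gluon atom of mass $\gamma$ at the minimum of $\psi_g$, and multiply the sea by $1-\gamma/\langle xS\rangle$. This changes $\chi^2$ by $\sigma\gamma+O(\gamma^2)$, which matches (7). ∎

The number $G$ is computed from the residuals without a refit. It bounds the improvement that any other zero-gluon parametrization could achieve. Such a bound is needed to make the exclusion in Ref. [3] independent of the functional form.

For scattering data, $\psi_g=b$ below $x_0$, so $\sigma\le b$. When $G=0$, scaling the sea by $1+\epsilon$ changes $\chi^2$ by $-b\langle xS\rangle\epsilon+O(\epsilon^2)$. The profile can therefore have a positive slope at zero gluon only if the data ask for more sea than the momentum sum rule permits.

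These statements hold for each fixed choice of pion flux, normalizations and nuclear PDFs. Theorem 2 therefore remains valid when these are fitted with additive penalties, with $\Lambda$ replaced by its supremum over their range. Certificates must then be supplied throughout that range.

**Conclusion:**

This study extends the Fantômas analysis [1,2] from a sampled estimate of the parametrization uncertainty to a guarantee that covers all nonnegative PDFs. Under the hypothesis of Theorem 1(a), no polynomial scan of finite order reaches the true upper limit on the gluon momentum. The exponential form reaches it at finite order and approaches it at the optimal worst-case rate in $\chi^2$.

The results assume continuous kernels and positivity at $Q_0$, which is not automatic in the $\overline{\rm MS}$ scheme [11]. The extremal PDFs can be sharply peaked, so a smoothness prior may give narrower bands. The sufficient order $2n+6$ is a worst-case value, and a certificate can show that a lower order suffices.

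We have not evaluated $\Lambda$ or the certificates for the measured data, nor checked the hypotheses of Theorem 1 on them. We therefore do not give a numerical replacement for the 40% limit or decide whether the gluon can vanish. For fixed flux, normalizations and nuclear PDFs, Propositions 1 and 2 reduce both questions to convex computations with certified answers.
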